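# Energy transport and the long-time tail of the density-wave imbalance in interacting disordered systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** On the ergodic side of the many-body localization transition, the imbalance of a density wave decays as a power law, $I\propto t^{-\gamma_I}$. Pöpperl, Gornyi, and Mirlin derived this tail in the leading order of a diagrammatic expansion. They asked whether the resulting relation $\gamma_I=d\gamma_x/2$ to the exponent of particle spreading is exact. We treat the problem without expanding in disorder or interaction. For one- and two-dimensional quantum systems at high but finite temperature, we prove a lower bound on the time-averaged imbalance. It gives $\gamma_I\le (d/2)\min(\gamma_x,\gamma_E)$ whenever the right-hand side is below unity, where $\gamma_E$ describes the spreading of energy. We also find the exact asymptotics for an interacting stochastic lattice gas with both conservation laws, at infinite temperature. In the diffusive regime, the $t^{-d/2}$ tail has an explicit amplitude that is independent of the particle diffusion constant. In a chain with weak links, $\gamma_I=\min(\gamma_E/2,\gamma_x)$, so the proposed equality fails in general.

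## I. Introduction

Strong disorder can prevent an interacting quantum system from thermalizing, a phenomenon known as many-body localization (MBL) [1]. At weaker disorder the system is ergodic, and transport is diffusive or subdiffusive [2]. A standard way to distinguish these regimes is to prepare a density wave and follow the imbalance $I(t)$ between even and odd sites [3]. In the ergodic regime, simulations find a slow decay, $I(t)\propto t^{-\gamma_I}$ [4].

Pöpperl, Gornyi, and Mirlin [5] explained this decay by a memory effect: a diffusing particle returns to an impurity from which it has already scattered. They found $I(t)$ to be proportional to the return probability. For a particle mean square displacement growing as $t^{\gamma_x}$, this gives

$$
\gamma_I=d\gamma_x/2 , \tag{1}
$$

a relation proposed for $d=1$ in Ref. [6]. Their calculation is the leading order of a single-particle expansion at weak disorder. Interaction enters through the neglect of localization, and subdiffusion through a phenomenological propagator. They expected Eq. (1) to be exact in the ergodic phase and left this as an open question. An earlier rare-region analysis had produced faster-decaying contributions [7].

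An isolated system also conserves energy, and simulations indicate that energy can diffuse while particles are subdiffusive [8]. Disorder-induced coupling to the energy mode appears in the self-consistent theory of Ref. [9], which assigns both modes the same relaxation rates. The overlap of a local spin with the energy density was invoked in Ref. [10] to explain its slow relaxation. For local observables in clean systems, Ref. [11] obtained an inequality between relaxation and transport exponents, assuming eigenstate thermalization and monotonic decay. That inequality does not constrain the imbalance, whose equilibrium value vanishes at every energy density.

In this paper we first prove that the memory tail survives in interacting quantum systems at any strength of disorder and interaction. At high but finite temperature,

$$
\gamma_I\le \frac d2\,\min(\gamma_x,\gamma_E),\qquad d=1,2, \tag{2}
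$$

whenever the right-hand side is below unity. The spreading exponents are defined in Sec. II. The bound by $\gamma_E$ also holds at infinite temperature. Neither ergodicity nor monotonic relaxation is assumed.

We then determine the exact asymptotics in an interacting lattice gas that conserves particles and energy. At infinite temperature, its diffusive tail is the return probability of energy, with an explicit prefactor. With weak links, the ratio $\gamma_I/\gamma_x$ in one dimension takes every value in $(0,1]$, whereas Eq. (1) predicts $1/2$.

Section II defines the model and the static quantities that control the tail. The lower bound is derived in Sec. III, and the lattice gas is treated in Sec. IV. Section V contains our conclusions. Technical steps are given in the Appendices.

## II. Imbalance and its relation to conserved densities

We consider spins 1/2 (hard-core bosons or, in 1D, spinless fermions) on a periodic lattice of $N=L^d$ sites, $d=1,2$. With $s_x=2n_x-1$, the Hamiltonian is

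$$
H=\sum_x e_x,\qquad e_x=h_xs_x+v_x . \tag{3}
$$

The $v_x$ are translates of a fixed Hermitian operator of finite range that conserves the particle number. They contain the hopping and the interaction. The $h_x$ are independent, identically distributed, bounded, and take at least three values. The random-field XXZ chain is the standard example. We denote the disorder average by $\mathbb E$ and the lattice distance by $|x-y|$.

Linear response in the state $\varrho\propto e^{-\beta H}$ is described by the Kubo–Mori product

$$
(A|B)=\int_0^1\! du\,\mathrm{Tr}\big[\varrho^{1-u}A^\dagger\varrho^{u}B\big]-\langle A^\dagger\rangle\langle B\rangle,\qquad \|A\|^2=(A|A).
$$

The Liouvillian $\mathcal L=[H,\,\cdot\,]$ is self-adjoint in this product. As in Ref. [5], we study the relaxation after a weak periodic potential is switched off. Up to normalization, the imbalance is

$$
I_q(t)=\frac1N\,\mathbb E\,\mathrm{Re}\,(s_q|s_q(t)),\qquad s_q=\sum_xe^{iq\cdot x}s_x . \tag{4}
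$$

Let $\rho_x$ be either conserved density, $s_x$ or $e_x$, and let $Q=\sum_x\rho_x$. We characterize its spreading by

$$
r(t)=\frac1N\sum_{x,y}|x-y|^2\,\mathbb E\,[\delta C_{xy}(t)]_+ , \tag{5}
$$

$$
\delta C_{xy}(t)=\tfrac12\big[(\rho_x|\rho_y(t))+(\rho_y|\rho_x(t))\big]-(\rho_x|\rho_y).
$$

Here $[\,\cdot\,]_+$ is the positive part. Without it, Eq. (5) is the usual mean square displacement. The two coincide when $\delta C_{xy}\ge0$ for $x\ne y$. Appendix C treats an alternative definition that uses only the disorder-averaged propagator.

Exponents refer to the limit $L\to\infty$ followed by $t\to\infty$. We define $\gamma_x$ and $\gamma_E$ as $\limsup\ln r/\ln t$ for particles and for energy, and $\gamma_I=-\limsup\ln|I_q|/\ln t$. A negative spreading exponent is replaced by zero.

The density wave couples to $\rho$ through the static overlaps

$$
g_y=(s_q|\rho_y). \tag{6}
$$

In a clean system $g_y\propto e^{-iq\cdot y}$, which has no long-wavelength component. Disorder creates one. We need three equilibrium properties:

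1. For bounded operators $A_x,B_y$ supported within a fixed distance of $x,y$, one has $\sum_y|(A_x|B_y)|\le C$.
2. Changing one potential $h_z$ changes $g_y$ by at most $Ce^{-c|y-z|}$.
3. There is a bounded function $\xi_z=\xi(h_z)$ with zero mean such that $\kappa=\sum_y\mathbb E[\xi_0g_y]$ satisfies $|\kappa|\ge c$.

Throughout, $c$ and $C$ are positive constants independent of $L$, $q$, and time. Appendix A proves these properties for $|\beta|\le\beta_0$ in the case of energy, and for $0<|\beta|\le\beta_0$ in the case of particles. The threshold $\beta_0>0$ depends only on the model. With a suitable $\xi$ in each case,

$$
\kappa_{\rm energy}=\mathrm{Var}\,h+O(\beta),\qquad \kappa_{\rm particles}=-\beta^2\,\mathbb E\xi^2+O(\beta^3). \tag{7}
$$

At $\beta=0$ the particle overlap is exactly $e^{-iq\cdot y}$, so only the energy has a random overlap with the density wave.

## III. Variational analysis

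Our approach is in the spirit of the Mazur bound and its finite-time versions [13]: we project $s_q$ on a slowly relaxing operator. Since the mean overlap oscillates in space, this operator will be adapted to the disorder realization.

Fix $0<\theta<1$, on which the constants may depend, and define the time average

$$
\mathcal I_q(T)=T^{-\theta}\int_0^\infty dt\,t^{\theta-1}e^{-t/T}I_q(t). \tag{8}
$$

A spectral component $\cos\omega t$ of $I_q$ enters this average with the weight

$$
\Gamma(\theta)\,\mathrm{Re}\,(1-i\omega T)^{-\theta}\ge\frac{\Gamma(\theta)\cos(\pi\theta/2)}{1+|\omega T|^\theta}.
$$

Hence $N\mathcal I_q\ge c\,\mathbb E\big(s_q\big|(1+|\mathcal LT|^\theta)^{-1}s_q\big)$. Also, $|\omega|^\theta$ is a constant multiple of $\int_0^\infty|e^{i\omega t}-1|^2t^{-1-\theta}dt$. For any operator $B$, which may depend on the disorder, the Cauchy–Schwarz inequality therefore gives

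$$
|\mathbb E(s_q|B)|^2\le CN\,\mathcal I_q(T)\;\mathbb E\,\mathcal N(B), \tag{9}
$$

$$
\mathcal N(B)=\|B\|^2+T^\theta\int_0^\infty\frac{dt}{t^{1+\theta}}\,\|B(t)-B\|^2 .
$$

We take $B=Q_\varphi=\sum_x\varphi_x\rho_x$. The commutator $[H,Q_\varphi]$ equals $\frac12\sum_{x,y}(\varphi_y-\varphi_x)[e_x,e_y]$ for energy and $\sum_{x,y}(\varphi_y-\varphi_x)[v_x,s_y]$ for particles. Property 1 then yields

$$
\|Q_\varphi\|^2\le C|\varphi|^2,\qquad \|Q_\varphi(t)-Q_\varphi\|^2\le Ct^2|\nabla\varphi|^2, \tag{10}
$$

where $|\varphi|^2=\sum_x|\varphi_x|^2$ and $\nabla$ is the difference across a bond. The matrix $\delta C$ is real and symmetric, and its rows sum to zero because $Q$ is conserved. Consequently,

$$
\|Q_\varphi(t)-Q_\varphi\|^2=-2\sum_{x,y}\varphi_x^*\varphi_y\,\delta C_{xy}(t)=\sum_{x,y}|\varphi_x-\varphi_y|^2\,\delta C_{xy}(t). \tag{11}
$$

We now introduce the length $\ell$ associated with the time $T$,

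$$
\ell^2=T^\theta\Big[1+\int_1^T\frac{dt}{t^{1+\theta}}\,r(t)\Big], \tag{12}
$$

and call a complex profile admissible if

$$
|\varphi_x|\le\ell,\qquad|\varphi_x-\varphi_y|\le|x-y|. \tag{13}
$$

For an admissible profile, the disorder average of Eq. (11) is at most $Nr(t)$, however $\varphi$ is correlated with the dynamics. We use this estimate for $1<t<T$, Eq. (10) for $t<1$, and $\|B(t)-B\|\le2\|B\|$ for $t>T$. Together they give

$$
\mathbb E\,\mathcal N(Q_\varphi)\le CN\ell^2. \tag{14}
$$

It remains to maximize the overlap $(s_q|Q_\varphi)=\sum_y\varphi_yg_y$ in each realization. Appendix B proves that, for large $\ell\le L$,

$$
\mathbb E\max_{\varphi\ \rm admissible}\Big|\sum_y\varphi_yg_y\Big|\ge cN\sqrt\Lambda , \tag{15}
$$

$$
\Lambda=\frac1N\sum_k\frac1{\ell^{-2}+\hat k^2}\asymp\begin{cases}\ell,&d=1,\\ \ln\ell,&d=2.\end{cases}
$$

Here $\hat k^2=\sum_i4\sin^2(k_i/2)$, and $\asymp$ means that the ratio lies between two positive constants.

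We choose the maximizing profile, with its phase fixed so that the overlap is positive. Substituting Eqs. (14) and (15) into Eq. (9) gives our first main result. *For every $q$, all $T$ above a constant, and all $L\ge\ell$,*

$$
\mathcal I_q(T)\ \ge\ c\,\frac{\Lambda}{\ell^2}\ \asymp\ \begin{cases}1/\ell,&d=1,\\[2pt] \ell^{-2}\ln\ell,&d=2.\end{cases} \tag{16}
$$

*The length $\ell$ may be computed from energy spreading if $|\beta|\le\beta_0$, or from particle spreading if $0<|\beta|\le\beta_0$.*

No form of $r(t)$ has been assumed, and only times $t\le T$ enter $\ell$. The bound thus applies to finite systems and transient regimes. Since it is uniform in $L$, it also passes to the thermodynamic limit.

### A. 1D systems

Let $r(t)\le Ct^\gamma$ for $t\ge1$, with $0<\gamma<2$. Choose $\gamma/2<\theta<\min(\gamma,1)$. Then $\ell^2\le CT^\gamma$, and $\mathcal I_q(T)\ge cT^{-\gamma/2}$ for all large $T$.

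Suppose that $I_q(t)\le\delta\,t^{-\gamma/2}$ at all late times. Equation (8) would then give

$$
\mathcal I_q(T)\le\delta\,\Gamma(\theta-\gamma/2)\,T^{-\gamma/2}+O(T^{-\theta}),
$$

which is impossible for small $\delta$. Therefore

$$
\limsup_{t\to\infty}\,t^{\gamma/2}I_q(t)>0 . \tag{17}
$$

This proves Eq. (2) for $d=1$. In particular, if energy spreads no faster than diffusively, the imbalance cannot decay faster than $t^{-1/2}$.

### B. 2D systems

Let $r(t)\le Ct^\gamma$ with $0\le\gamma<1$, and choose any $\theta\in(\gamma,1)$. Now $\ell^2\asymp T^\theta$, and Eq. (16) reads

$$
\int_0^\infty dt\,t^{\theta-1}e^{-t/T}I_q(t)\ge c\ln T . \tag{18}
$$

Hence $\limsup t^\theta I_q(t)>0$ for every such $\theta$, which proves Eq. (2) for $d=2$. The logarithm in Eq. (15) is essential here, since it makes the integral diverge. The argument does not cover normal diffusion in 2D. We treat that case in the lattice gas below.

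## IV. Exact results for an interacting lattice gas

An upper bound on the imbalance of the Hamiltonian (3) would require a proof of delocalization. To test the equality (1), we use a model with incoherent dynamics, of the kind expected once interaction has destroyed phase coherence. It retains both conservation laws.

Each cell $x$ has three variables equal to $\pm1$: the occupation $a_x$ of a conducting orbital, the occupation $b_x$ of an impurity orbital, and a neutral excitation $\tau_x$. The impurity potentials $h_x=\pm1$ are independent and have zero mean. The conserved densities are

$$
s_x=a_x+b_x,\qquad e_x=h_xb_x+\tau_x . \tag{19}
$$

There are three processes:

- The variables $a$ are exchanged across a bond at the rate $w^s\le1$.
- The variables $\tau$ are exchanged across a bond at the rate $w^e\le1$.
- If $b_x=-a_x$ and $\tau_x=h_xa_x$, all three variables of the cell are reversed at unit rate.

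In the last process a particle changes its orbital while absorbing or emitting an excitation, and both $s_x$ and $e_x$ are preserved. The bond rates may be random, independently of $h$.

We work at infinite temperature, where $\langle\cdots\rangle$ is the uniform average. Observables evolve with $e^{-t\mathcal K}$, where $\mathcal K=\mathcal K_s+\mathcal K_e+\mathcal K_c$ is a sum of nonnegative self-adjoint operators, one for each process. On functions linear in $a$ or $\tau$, the first two act as the matrices $K_i=\nabla^{T}w^i\nabla$, with $i=s,e$.

Let $u_x=\pm1$ be the even–odd pattern in 1D, or the checkerboard or columnar pattern in 2D. With $s_q=\sum_xu_xs_x$, the imbalance is $I(t)=N^{-1}\mathbb E\langle s_qe^{-t\mathcal K}s_q\rangle$. It is positive and nonincreasing. The limit $N\to\infty$ is always taken first. The Laplace transform of $I$ is

$$
\hat I(\lambda)=\frac1N\mathbb E\|s_q\|_\lambda^2,\qquad \|A\|_\lambda^2=\langle A(\lambda+\mathcal K)^{-1}A\rangle .
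$$

We use two standard properties of this norm [14]. It can only increase when processes are removed from $\mathcal K$. Also, for any trial function $F$,

$$
\|A\|^2_\lambda=2\langle AF\rangle-\langle F(\lambda+\mathcal K)F\rangle+\|A-(\lambda+\mathcal K)F\|_\lambda^2 . \tag{20}
$$

The interaction is handled by a local identity. The function $y_x=a_x(1-a_xb_x)(1+h_xa_x\tau_x)$ is nonzero only on the two cell states connected by the third process, and it has opposite signs on them. Thus $\mathcal K_cy_x=2y_x$ and $\langle y_xy_{x'}\rangle=4\delta_{xx'}$. Expanding the product gives

$$
b_x-h_x\tau_x=a_x-h_xa_xb_x\tau_x-y_x . \tag{21}
$$

Finally, with $R_i=(\lambda+K_i)^{-1}$, we define the single-particle quantities

$$
\hat P_i=\frac1N\mathbb E\,\mathrm{tr}\,R_i,\qquad \hat J_i=\frac1N\mathbb E\,u^TR_iu . \tag{22}
$$

### A. Diffusive regime

Let the rates be uniform and positive. Then $\hat J_s$ stays bounded as $\lambda\to0$. In Eq. (20), we take $A=s_q$ and

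$$
F=\sum_xf_xe_x,\qquad f=\mathcal G\,(uh),\qquad \mathcal G=(2\lambda+K_e)^{-1}.
$$

We have $\langle F^2\rangle=2|f|^2$, $\langle F\mathcal KF\rangle=f^TK_ef$, and $\langle s_qF\rangle=\sum_xu_xh_xf_x$. The first two terms of Eq. (20) therefore average to $N\mathcal G_{00}$, and

$$
\hat I(\lambda)=\mathcal G_{00}+\frac1N\mathbb E\|Z_0-Z_1\|_\lambda^2, \tag{23}
$$

$$
Z_0=\sum_xu_x(a_x+b_x-h_x\tau_x),\qquad Z_1=\lambda\sum_xh_xf_x(b_x-h_x\tau_x).
$$

To estimate the remainder, we apply Eq. (21). We keep only $\mathcal K_s$ for its first term, $\mathcal K_s+\mathcal K_e$ for the second, and $\mathcal K_c$ for the third. In the second term the $b_x$ are then frozen, so different cells give orthogonal contributions. For any coefficients $\zeta_x$, this gives

$$
\Big\|\sum_x\zeta_x(b_x-h_x\tau_x)\Big\|_\lambda^2\le3\big[\zeta^TR_s\zeta+(\Pi+2)|\zeta|^2\big], \tag{24}
$$

$$
\Pi=\int_0^\infty dt\,e^{-\lambda t}(e^{-tK_s})_{00}(e^{-tK_e})_{00}.
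$$

The integral $\Pi$ is $O(\ln\lambda^{-1})$ in 1D and $O(1)$ in 2D. Setting $\zeta=u$ shows that $N^{-1}\mathbb E\|Z_0\|_\lambda^2\le C(1+\Pi)$.

For $Z_1$, the coefficients are $\zeta_x=\lambda\mathcal G_{00}u_x+\lambda\sum_{y\ne x}\mathcal G_{xy}u_yh_xh_y$. Averaging over the signs and using $(\mathcal G^2)_{00}\le\mathcal G_{00}/2\lambda$, we obtain

$$
\frac{\mathbb E|\zeta|^2}N\le\frac{\lambda\mathcal G_{00}}2,\qquad
\frac{\mathbb E\,\zeta^TR_s\zeta}N\le\lambda^2\mathcal G_{00}^2\hat J_s+\lambda\,\mathcal G_{00}\hat P_s .
$$

Both $\mathcal G_{00}$ and $\hat P_s$ grow as $\lambda^{-1/2}$ in 1D and as $\ln\lambda^{-1}$ in 2D. Thus $N^{-1}\mathbb E\|Z_1\|^2_\lambda$ is bounded in 1D and tends to zero in 2D. In 2D the contribution of $Z_0$ is bounded and monotonic in $\lambda$, so the remainder in Eq. (23) converges. With $D_E=w^e/2$, it follows that

$$
\hat I(\lambda)=\begin{cases}\dfrac1{4\sqrt{D_E\lambda}}+O(\ln\lambda^{-1}),&d=1,\\[10pt]\dfrac{\ln\lambda^{-1}}{8\pi D_E}+\mathrm{const}+o(1),&d=2.\end{cases} \tag{25}
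$$

Karamata's theorem [15] states that a nonnegative function with Laplace transform $\simeq A\lambda^{-p}$, $p>0$, has integral $\simeq AT^p/\Gamma(1+p)$ over $[0,T]$. In 1D we apply it to $I(t)$. In 2D, convexity of $\hat I$ and Eq. (25) give $-\hat I'\simeq1/(8\pi D_E\lambda)$, and we apply it to $tI(t)$. Since $I$ is monotonic, the integrated asymptotics may be differentiated. This yields

$$
I(t)=\frac{\mathrm{Var}\,h}{\chi_E}\;\frac{1+o(1)}{(4\pi D_Et)^{d/2}},\qquad d=1,2, \tag{26}
$$

where $\mathrm{Var}\,h=1$ and $\chi_E=\langle e_x^2\rangle=2$.

The exponent agrees with Ref. [5]. The amplitude, however, does not depend on the particle hopping rate $w^s$ at all. Its form, the variance of a local susceptibility times a return probability, is familiar from the phenomenological mode-coupling theory of random media [12].

### B. Subdiffusive regime

We now take $d=1$ and independent bond rates with $\mathrm{Prob}(w^i<\epsilon)=\epsilon^{\alpha_i}$ for $0<\epsilon\le1$. This is the usual description of Griffiths bottlenecks [2]. Set

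$$
\nu_i=\min\Big(\frac{\alpha_i}{1+\alpha_i},\frac12\Big).
$$

For a single particle, Appendix D shows that as $\lambda\to0$,

$$
\hat P_i=\lambda^{\nu_i-1+o(1)},\qquad\hat J_i=\lambda^{2\nu_i-1+o(1)},\qquad\sigma_i=\lambda^{1-2\nu_i+o(1)}, \tag{27}
$$

where $\sigma_i=N^{-1}\mathbb E\min_f\big[\lambda|f|^2+\sum w^i(1+\nabla f)^2\big]$ is the conductivity.

We first find the transport exponents of the interacting gas. On an open chain, let $X=\sum_xx\,s_x$. The usual mean square displacement is $r(t)=2N^{-1}\mathbb E\langle X(1-e^{-t\mathcal K})X\rangle$, and its Laplace transform is

$$
\hat r(\lambda)=\frac2{N\lambda^2}\,\mathbb E\min_F\big[\lambda\langle F^2\rangle+\langle(X+F)\mathcal K(X+F)\rangle\big].
$$

Replacing $\mathcal K$ by $\mathcal K_s$ gives $\hat r\ge2\sigma_s/\lambda^2$. The choice $F=\sum_xf_xs_x$ gives $\hat r\le4\sigma_s/\lambda^2$. The same argument applies to energy. Since $1-e^{-z}\asymp z/(1+z)$, the spectral representation implies $r(t)\asymp\hat r(1/t)/t$. Hence

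$$
\gamma_x=2\nu_s,\qquad\gamma_E=2\nu_e . \tag{28}
$$

For a lower bound on the imbalance, we drop the last term of Eq. (20). Optimizing over $F=\sum_xf_xs_x$ gives $\hat I\ge2\hat J_s$. Optimizing over $F=\sum_xf_xe_x$ gives $\hat I\ge\hat P_e/2$.

For an upper bound, we write Eq. (21) as

$$
s_x=2a_x+h_x(1-a_xb_x)\tau_x-y_x
$$

and keep only $\mathcal K_s$, $\mathcal K_e$, and $\mathcal K_c$, respectively, for the three terms. This gives $\hat I\le3(4\hat J_s+2\hat P_e+2)$. Since $\hat P_e\ge1/(\lambda+4)$, we conclude that for $\lambda\le1$,

$$
\hat I(\lambda)\asymp\hat P_e(\lambda)+\hat J_s(\lambda)=\lambda^{\gamma-1+o(1)},\qquad\gamma=\min(\nu_e,2\nu_s). \tag{29}
$$

Monotonicity gives $I(t)\le(e/t)\hat I(1/t)=t^{-\gamma+o(1)}$. It also gives $\hat I(\lambda)\le\int_0^tI\,dt'+I(t)/\lambda$. For $\lambda=t^{-1-\delta}$ the integral is negligible, so $I(t)\ge t^{-\gamma(1+\delta)+o(1)}$ for every $\delta>0$. Thus $I(t)=t^{-\gamma_I+o(1)}$ with

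$$
\gamma_I=\min\big(\gamma_E/2,\ \gamma_x\big). \tag{30}
$$

The second entry is the faster tail caused by bottlenecks, identified heuristically in Ref. [7].

Equation (1) holds in this model only when $\gamma_E=\gamma_x$. For example, $\alpha_e>1$ and $\alpha_s=1/3$ give diffusive energy, $\gamma_x=1/2$, and $\gamma_I=1/2$. Equation (1) would predict $\gamma_I=1/4$.

A violation also occurs at any finite temperature. The Gibbs states of the gas are reversible product measures, and they change the bounds on $\hat r$ only by constant factors. The covariance of $s_x$ and $e_x$ becomes $h_x\mathrm{Var}\,b_x$, which is still random, so $\hat I\ge c\hat P_e$. Hence $\gamma_I<\gamma_x/2$ whenever $\gamma_E<\gamma_x$.

## V. Summary and conclusions

We have proved that quenched disorder ties the imbalance of an interacting quantum system to the spreading of its conserved densities, Eq. (16). At high temperature, and for $d\gamma_x/2<1$, this establishes one half of the relation of Ref. [5] without perturbation theory. It also shows that energy imposes a bound of its own, which persists at infinite temperature.

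In the lattice gas, the energy bound on the exponent is attained for $\gamma_E\le2\gamma_x$. The exact results (26) and (30) show that ergodicity and particle transport alone do not determine the tail. A measured imbalance exponent therefore need not be a measure of particle transport.

Our results concern linear response. For Hamiltonians they are one-sided, and at a prescribed wave vector they use the spreading measure (5). The counterexample to Eq. (1) is stochastic, so a matching upper bound for a closed ergodic system remains open.

Equation (26) suggests a test for such a system. For the Heisenberg chain $J\sum\mathbf S_x\cdot\mathbf S_{x+1}+\sum h_xS^z_x$ with $h_x$ uniform in $[-W,W]$, the same combination of static quantities gives

$$
\frac{I(t)}{I(0)}\simeq\frac{W^2}{W^2+9J^2/4}\,\frac1{\sqrt{4\pi D_Et}}
$$

in the diffusive regime at infinite temperature. We state this as a conjecture. It has no adjustable parameter once $D_E$ is measured.

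## Appendix A: Static overlaps at high temperature

We use the convergent high-temperature cluster expansion in the following form [16]. Let $O_a$ be Pauli strings of bounded range, each overlapping a bounded number of others. For $|z_a|$ below a constant independent of the volume, the expectation of $O_b$ in the state $\propto\exp(\sum_az_aO_a)$ equals its Taylor series. The term of degree $m$ involves only strings within $m$ overlap steps of $O_b$. The moduli of its coefficients sum to at most $C^{m+1}$.

The derivative of this expectation with respect to $z_a$ is $(O_a|O_b)$. For local operators, it follows that

$$
(A_x|B_y)=\sum_{m\ge0}\beta^mp_m(x,y),\qquad|p_m|\le C^{m+1}.
$$

The coefficient $p_m$ vanishes for $|x-y|>C(m+1)$. It depends only on potentials within distance $C(m+1)$ of $y$. Summation gives properties 1 and 2 for small $|\beta|$. It also shows that

$$
\kappa=\sum_xe^{-iq\cdot x}\,\mathbb E\big[\xi_0\,(s_x|Q)\big]
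$$

is a power series in $\beta$ that converges uniformly in $q$ and $L$.

For $Q=H$, the zeroth order of $(s_x|Q)$ is $h_x$ plus a nonrandom constant. The choice $\xi=h-\mathbb Eh$ gives the first formula of Eq. (7).

For $Q=\sum_ys_y$, the coefficient of $\beta^m$ has degree at most $m$ in the potentials. Its part of degree exactly $m$ is the same as for $v=0$, where

$$
(s_x|Q)=\cosh^{-2}\beta h_x=1-\beta^2h_x^2+\dots
$$

Let $\xi$ be $h^2$ minus its orthogonal projection on the span of $1$ and $h$. It is nonzero because $h$ takes at least three values. Terms of degree at most one then drop out of $\kappa$, which gives the second formula of Eq. (7). Property 3 follows in both cases.

## Appendix B: Construction of the trial profile

Equation (15) is related to lower bounds for random matching, where the 2D logarithm was found by Ajtai, Komlós, and Tusnády [17]. We adapt the method of a Poisson equation followed by Lipschitz truncation, used for that problem in Ref. [18].

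The maximum in Eq. (15) is a norm of $g$. By the triangle and Jensen inequalities, its mean for $\tilde g=g-\mathbb Eg$ is at most twice its mean for $g$. It therefore suffices to treat $\tilde g$.

Let $G=(\ell^{-2}+\nabla^T\nabla)^{-1}$, with kernel $G(x-y)$, and set $\psi=G\tilde g$. In Fourier space one checks that

$$
G(0)=|\nabla G|^2+\ell^{-2}|G|^2=\Lambda,\qquad|G(y)-G(0)|\le|y|^2/2. \tag{B1}
$$

*Overlap.* Let $\kappa_y=\mathbb E[\xi_0g_y]$, which decays exponentially by property 2. Translation covariance gives $\mathbb E[\xi_zg_y]=e^{-iq\cdot z}\kappa_{y-z}$. For $\eta_z=e^{-iq\cdot z}\xi_z$, we obtain

$$
\frac1N\mathbb E\,\eta^\dagger G\tilde g=\sum_yG(y)\kappa_y=\kappa\Lambda+O(1),\qquad\frac1N\mathbb E\,\eta^\dagger G\eta=\Lambda\,\mathbb E\xi^2. \tag{B2}
$$

By the Cauchy–Schwarz inequality and property 3, $\mathbb E\,\psi^\dagger\tilde g=\mathbb E\,\tilde g^\dagger G\tilde g\ge cN\Lambda$ for large $\ell$.

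*Moments.* For nonrandom $f$, changing $h_z$ changes $Y=\sum_yf_y\tilde g_y$ by at most $c_z=C\sum_y|f_y|e^{-c|y-z|}$, and $\sum_zc_z^2\le C|f|^2$. McDiarmid's inequality [19] states that

$$
\mathrm{Prob}(|\mathrm{Re}\,Y|>p)\le2\exp\Big(-2p^2\Big/\sum_z c_z^2\Big),
$$

and likewise for $\mathrm{Im}\,Y$. Thus $\mathbb E|Y|^4\le C|f|^4$. By Eq. (B1), the fourth moments of $\psi_x/\ell$ and of $\nabla\psi$ on any bond are at most $C\Lambda^2$.

Let $m_x$ be the largest of $|\psi_x|/\ell$ and the averages of $|\nabla\psi|$ over straight lattice paths starting at $x$. The one-dimensional Hardy–Littlewood maximal operator is bounded in the fourth-power norm. Applying it along each lattice line gives $\mathbb E\sum_xm_x^4\le CN\Lambda^2$.

*Truncation.* Let $\Omega=\{x:m_x\le M\}$. Any two points are joined by a shortest path made of two straight pieces, one starting at each point. On $\Omega$ we therefore have $|\psi_x-\psi_y|\le M|x-y|$ and $|\psi_x|\le M\ell$.

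We extend $\mathrm{Re}\,\psi$ from $\Omega$ by the formula $\min_{y\in\Omega}(\mathrm{Re}\,\psi_y+M|x-y|)$ and cut the result off at $\pm M\ell$. We treat $\mathrm{Im}\,\psi$ in the same way. The resulting function $\tilde\psi$ equals $\psi$ on $\Omega$, and $\varphi=\tilde\psi^*/2M$ is admissible. If $\Omega$ is empty, we take $\tilde\psi=0$.

The loss of overlap is

$$
(\psi-\tilde\psi)^\dagger\tilde g=[\nabla(\psi-\tilde\psi)]^\dagger\nabla\psi+\ell^{-2}(\psi-\tilde\psi)^\dagger\psi .
$$

Only sites $x\notin\Omega$ and the bonds touching them contribute, each by at most $3m_x^2\le3m_x^4/M^2$. Consequently,

$$
\frac1N\mathbb E\,\mathrm{Re}\,\tilde\psi^\dagger\tilde g\ge c\Lambda-\frac{C\Lambda^2}{M^2}.
$$

Taking $M^2$ to be a sufficiently large multiple of $\Lambda$ and dividing by $2M$ proves Eq. (15).

## Appendix C: Bound in terms of the averaged propagator

The input of Ref. [5] is a disorder-averaged propagator. The corresponding measure of spreading is

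$$
\bar r(t)=\max_{k\ne0}\frac{\mathbb E\|\rho_k(t)-\rho_k\|^2}{N\hat k^2},\qquad\rho_k=\sum_xe^{ik\cdot x}\rho_x .
$$

For a propagator $\exp(-\tilde D|k|^zt)$ with $z\ge2$, it grows as $t^{2/z}$. In this Appendix, we define $\ell$ by Eq. (12) with $\bar r$ in place of $r$.

For nonrandom $f$, translation invariance gives $\mathbb E\|Q_f(t)-Q_f\|^2\le\bar r(t)|\nabla f|^2$. With Eqs. (10) and (B1), this implies $\mathbb E\,\mathcal N(Q_G)\le C\ell^2\Lambda$.

Take $B_q=\sum_ze^{iq\cdot z}\xi_zQ_{G(\cdot-z)}$. By Eq. (B2), $|\mathbb E(s_q|B_q)|\ge cN\Lambda$. By Parseval's identity,

$$
\frac1N\sum_q\mathbb E\,\mathcal N(B_q)=\sum_z\mathbb E\big[\xi_z^2\,\mathcal N(Q_{G(\cdot-z)})\big]\le CN\ell^2\Lambda .
$$

Equation (9) now yields

$$
\frac1N\sum_q\frac1{\mathcal I_q(T)}\le\frac{C\ell^2}\Lambda .
$$

Thus $\mathcal I_q\ge c\,\delta\,\Lambda/\ell^2$ for all but a fraction $\delta$ of the wave vectors. The positive part in Eq. (5) is needed only to exclude exceptional values of $q$.

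## Appendix D: Single-particle chain with weak links

The exponents of $\hat P$ and $\sigma$ in Eq. (27) are classical [20]. We derive them together with that of $\hat J$, omitting the index $i$. For any source $\zeta$, site function $f$, and bond function $j$, completing squares gives

$$
2\zeta^Tf-\lambda|f|^2-\sum w(\nabla f)^2\ \le\ \zeta^TR\zeta\ \le\ \frac{|\zeta-\nabla^Tj|^2}\lambda+\sum\frac{j^2}w . \tag{D1}
$$

The source $\zeta=u$ gives $\hat J$. Independent random signs give $\hat P$.

Set $\ell=\lambda^{-\nu}$, and call a bond weak if $w<\epsilon=\ell^{-1/\alpha}$. Weak bonds have density $1/\ell$. They cut the chain into segments $S$ with geometrically distributed lengths. Direct integration gives

$$
\mu\equiv\mathbb E[w^{-1};\,w\ge\epsilon]=\lambda^{2\nu-1+o(1)},\qquad\mathbb E[w;\,w<\epsilon]\le\lambda\quad\text{for }\alpha<1 .
$$

We denote by $\zeta_S$ the sum of $\zeta$ over $S$.

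*Upper bounds on $\hat P$ and $\hat J$.* Take $j=0$ on weak bonds and $\nabla^Tj=\zeta-\zeta_S/|S|$ within each segment. The first term on the right of Eq. (D1) is then $\sum_S\zeta_S^2/(\lambda|S|)$. For $\zeta=u$, we have $|\zeta_S|\le1$, $|j|\le2$, and $\mathbb E|S|^{-1}\le C\ell^{-1}\ln\ell$. For random signs, the means of $\zeta_S^2$ and $j^2$ are at most $|S|$. Therefore

$$
\hat J\le C\Big(\frac{\ln\ell}{\lambda\ell^2}+\mu\Big),\qquad\hat P\le C\Big(\frac1{\lambda\ell}+\ell\mu\Big).
$$

*Lower bounds on $\hat P$ and $\hat J$.* For $\alpha<1$, take $f=z\,\mathrm{sgn}\,\zeta_S$ on each segment. The mean of the left side of Eq. (D1) is at least $N(2zm-5\lambda z^2)$, where $m=\mathbb E|\zeta_S|/\ell$. Its maximum over $z$ is $Nm^2/5\lambda$. For $\zeta=u$, we have $m\ge1/(2\ell)$, because a segment has odd length with probability at least $1/2$. For random signs, $m\ge c\ell^{-1/2}$. Hence $\hat J\ge c/(\lambda\ell^2)$ and $\hat P\ge c/(\lambda\ell)$. For $\alpha\ge1$, the same bounds follow by comparison with the uniform chain $w=1$.

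*Conductivity.* For $\alpha<1$, let $-f$ be the distance from the left end of the segment. Then $1+\nabla f$ vanishes inside $S$ and equals $|S|$ on the weak bond that ends it. This gives $\sigma\le C\lambda\ell^2$. For $\alpha\ge1$, the choice $f=0$ gives the same bound.

Conversely, completing squares shows that for any $j$,

$$
N\sigma\ge\mathbb E\Big[2\sum j-\sum\frac{j^2}w-\frac{|\nabla^Tj|^2}\lambda\Big].
$$

Take $j=z\min(1,n/\ell)$, where $n$ is the distance to the nearest weak bond or end of the chain. Optimizing over $z$ gives $\sigma\ge c\,[\mu+(\lambda\ell^2)^{-1}]^{-1}$. These estimates prove Eq. (27).
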